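# Selective excitation of any Bogoliubov branch in a stack of driven quasi-one-dimensional dipolar condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak single-frequency modulation of the scattering length in a stack of $N$ quasi-one-dimensional dipolar condensates selects the lowest Bogoliubov branch. It is shown that a chirped modulation, synchronized with a slow ramp of the scattering length, can instead select any of the $N$ branches at any wavenumber where that branch is nondegenerate. The chosen mode grows at a rate linear in the modulation amplitude. All modes outside a narrow window around it have Floquet exponents at most quadratic in the amplitude, uniformly in momentum. The drive is explicit, can be arbitrarily weak, and works at every dipole orientation. We also determine what single-frequency driving selects at an arbitrary orientation. A large stack forms either stripes or a checkerboard, and the critical angle between them is found in closed form.

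## I. Introduction

Dipole-dipole interactions (DDIs) couple condensates that exchange no atoms, so a stack of $N$ quasi-one-dimensional (Q1D) dipolar Bose-Einstein condensates (BECs) has $N$ collective excitation branches. Stripe and checkerboard density waves were predicted for planar arrays of dipolar bosons [1]. Later work treated fermions at general dipole orientations [2] and the collective modes of repulsively coupled tubes [3].

Periodic driving turns Bogoliubov modes into Faraday patterns [4–6]. In dipolar gases, the roton changes the wavenumber selection [7], and two tubes with modulated DDIs switch between correlated and anticorrelated patterns at a critical frequency [8]. Nadiger *et al.* [9] showed that modulating the scattering length in a stack excites its lowest branch. This gives stripes for dipoles along the stack and a checkerboard for dipoles normal to it. They left open how to excite any other mode selectively, and which patterns form at intermediate orientations.

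Existing selective schemes for trapped dipolar gases [10] and coupled oscillators [11] rely on separated mode frequencies. Multi-tone drives have been used to choose a pattern's symmetry [12] and to suppress instabilities [13]. Frequency selection fails in a stack of long tubes, because every branch is resonant with every drive frequency at some momentum.

In this paper, we answer both questions of Ref. [9]. Modes of equal frequency shift at different rates when the scattering length is ramped, so a modulation that follows one of them loses resonance with the rest. Related ideas underlie selective excitation with time-dependent gradients in magnetic resonance [14], parametric autoresonance [15], and ensemble control [16]. The new results are the protocol for a multibranch continuum, explicit bounds valid for all its modes, and the classification at arbitrary angle. All results are analytical.

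Section II describes the setup and the spectrum. Section III introduces the drive and proves the gain bounds. Section IV derives the resulting pattern selection, including in the nonlinear equations, and Sec. V concludes.

## II. BEC setup and Bogoliubov spectrum

We use the model of Ref. [9], with $\hbar=1$. The tubes lie along $z$ and are spaced by $\Delta$ along $y$. The dipoles lie in the $xy$ plane at an angle $\phi\in[0,90^\circ]$ to the $y$ axis. The wave functions obey

$$
i\partial_t\psi_l=\Big[-\frac{\partial_z^2}{2M}+g(t)n_l+\frac{g_d}{3}\sum_{l'=1}^N\int\frac{dq}{2\pi}e^{iqz}n_{l'}(q)F_{|l-l'|}(q)\Big]\psi_l, \tag{1}
$$

where $n_l=|\psi_l|^2$, $g_d>0$, and

$$
F_m(q)=\int_0^\infty dk\,\frac{ke^{-k^2l_\perp^2/2}}{k^2+q^2}\big[(k^2-2q^2)J_0(mk\Delta)-3k^2\cos2\phi\,J_2(mk\Delta)\big]. \tag{2}
$$

Let $\lambda_1(q)\le\dots\le\lambda_N(q)$ be the eigenvalues of the matrix $\mathcal F_{ll'}=F_{|l-l'|}$, with unit eigenvectors $\mathbf e_j(q)$. A *mode* is a pair $(j,q)$ with $q>0$.

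Write $n_0g(t)=n_0\bar g+u(t)$ and $\psi_l=\psi_l^H(t)(1+v_l)$, where $\psi_l^H$ is the homogeneous solution of density $n_0$. Linearizing with $\mathrm{Re}\,v_l=r(t)\,e_{j,l}\cos qz$ gives

$$
\ddot r+\big[\epsilon^2+2Eu(t)\big]r=0, \tag{3}
$$

with $E=q^2/2M$, $\epsilon^2=E\kappa$, and $\kappa=E+2n_0\bar g+\tfrac23n_0g_d\lambda_j(q)$. We assume that the undriven stack is strictly stable, so that for all modes

$$
\kappa\ge\kappa_0>0,\qquad S\equiv E/\epsilon\le S_m<\infty . \tag{4}
$$

Here $S$ is the static structure factor. The second bound follows from the first because the $F_m$ are bounded.

### A. Lowest branch at an arbitrary dipole orientation

In this subsection we neglect the overlap of the Gaussian tails of different tubes. Fourier transformed along $z$, the DDI at transverse distance $\varrho$ is proportional to $-(\hat{\mathbf d}\cdot\nabla)^2K_0(q\varrho)$, where $\hat{\mathbf d}$ is the dipole direction. This function solves $(\nabla^2-q^2)V=0$ for $\varrho>0$. Averaging it over disjoint, axially symmetric profiles therefore only multiplies it by a positive factor independent of the distance. For $m\ge1$,

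$$
F_m=-\beta(q)\big[K_0(mx)+\cos2\phi\,K_2(mx)\big],\qquad x=q\Delta,\quad\beta>0, \tag{5}
$$

where $K_\nu$ is a modified Bessel function. For $45^\circ<\phi<90^\circ$, near tubes can repel while distant ones attract. Even so, no intermediate transverse wavenumber is ever the softest.

*The band $\Lambda(k)=F_0+2\sum_{m\ge1}F_m\cos mk$, $0\le k\le\pi$, has its minimum only at $k=0$ for $\phi<\phi_c$, and only at $k=\pi$ for $\phi>\phi_c$, where*

$$
\cos2\phi_c=-\frac{\sum_{m\ \mathrm{odd}}K_0(mx)}{\sum_{m\ \mathrm{odd}}K_2(mx)} . \tag{6}
$$

*The angle $\phi_c$ increases strictly from $45^\circ$ to $90^\circ$ as $x$ goes from $0$ to $\infty$.*

To prove this, insert $K_\nu(x)=\int_0^\infty e^{-x\cosh\tau}\cosh\nu\tau\,d\tau$ and sum over $m$. With $\mu=\cos k$ and $y=x\cosh\tau$,

$$
\frac{d\Lambda}{d\mu}=-\beta\int_0^\infty\frac{(1+\cos2\phi\cosh2\tau)\sinh y}{(\cosh y-\mu)^2}\,d\tau . \tag{7}
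$$

For $\phi\le45^\circ$ and for $\phi=90^\circ$, the integrand has one sign, so $\Lambda$ is strictly monotonic. Otherwise it changes from positive to negative at a single point $y=y_0$.

In that case we use a variation-diminishing argument [17]. The ratio $(\cosh y_0-\mu)/(\cosh y-\mu)$ is positive. It increases with $\mu$ for $y<y_0$ and decreases for $y>y_0$. The integral in Eq. (7), multiplied by $(\cosh y_0-\mu)^2$, is therefore strictly increasing in $\mu$. Hence $d\Lambda/d\mu$ can change sign only once, from positive to negative, and $\Lambda$ has no interior minimum. Comparing the end points through $\Lambda(0)-\Lambda(\pi)=4\sum_{m\ \mathrm{odd}}F_m$ gives Eq. (6).

Next, $-1/\cos2\phi_c$ is the average of $\cosh2\tau$ with weight $1/\sinh(x\cosh\tau)$. The logarithmic $x$ derivative of this weight is $-y\coth y/x$, which decreases with $\tau$. Its covariance with $\cosh2\tau$ is negative, so the average decreases strictly with $x$. The limits $\infty$ and $1$ follow from the asymptotic forms of $K_0$ and $K_2$.

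For a finite stack, put $p(k)=\sum_le_{1,l}e^{ilk}$, so that $\lambda_1=\int_{-\pi}^{\pi}\Lambda|p|^2dk/2\pi$. Constant and alternating trial vectors show that $\lambda_1\to\min\Lambda$ as $N\to\infty$. Thus $|p|^2$ concentrates at the minimum, and $\sum_le_{1,l}e_{1,l+m}$ tends to $1$ for $\phi<\phi_c$ (stripes) and to $(-1)^m$ for $\phi>\phi_c$ (checkerboard).

### B. Nondegeneracy of the branches

Two modes with the same $q$ and the same eigenvalue obey the same Eq. (3), so no $u(t)$ can separate them. Such degeneracies are exceptional.

We use a known fact [18]: a symmetric Toeplitz matrix has simple eigenvalues if its band function $\Lambda$ is continuous and strictly monotonic on $[0,\pi]$. Indeed, a degenerate eigenvalue $\lambda$ would have a real eigenvector with $e_N=0$. Pair the eigenvalue equation with this vector and with its shift by one site. This gives

$$
\int(\Lambda-\lambda)|p|^2dk=\int(\Lambda-\lambda)|p|^2\cos k\,dk=0 .
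$$

The first identity implies $\lambda=\Lambda(k_0)$ for some $k_0$. Then $(\Lambda-\lambda)(\cos k-\cos k_0)|p|^2$ has zero integral and one sign, and it vanishes at only finitely many points. This is impossible.

For the coupling (5), all branches are therefore nondegenerate at every $q$ when $\phi\le45^\circ$ or $\phi=90^\circ$.

For the full kernel (2) at any $\phi$, dominated convergence gives $F_m\to-2l_\perp^{-2}e^{-m^2\Delta^2/2l_\perp^2}$ as $q\to\infty$. The limiting band function is a theta function, which is strictly monotonic by Jacobi's product formula. The discriminant of $\mathcal F(q)$ is thus nonzero at large $q$, and it is analytic for $q>0$. *For every $N$, $\Delta$ and $\phi$, all branches are nondegenerate except at isolated momenta.*

## III. Chirped parametric driving

Choose a target mode $(j_*,q_*)$ and mark its parameters with a star. For $0\le t\le T$, apply

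$$
u(t)=w(t)+2a\cos2\theta(t),\qquad w=\frac{Wt}{T},\qquad \dot\theta=\Omega_*(t)\equiv\sqrt{\epsilon_*^2+2E_*w}. \tag{8}
$$

The drive of Ref. [9] is the case $W=0$, $\theta=\omega_mt$, $a=\alpha|\bar g|n_0$. We require only

$$
0\le W\le\kappa_0/2,\qquad 0<\eta\equiv aS_m/\epsilon_*\le1/4 . \tag{9}
$$

For any mode, define the instantaneous frequency, pumping rate and quasiparticle amplitude by

$$
\Omega=\sqrt{\epsilon^2+2Ew},\qquad\gamma=\frac{aE}{\Omega},\qquad b=\frac{\Omega r+i\dot r}{\sqrt{2\Omega}} . \tag{10}
$$

Conditions (4) and (9) give $\epsilon\le\Omega\le\sqrt2\,\epsilon$ and $aS/\sqrt2\le\gamma\le aS$. The mean of $\gamma$ over the ramp is $a\bar S$, where $\bar S=[\Omega(T)-\epsilon]/W$, or $\bar S=S$ if $W=0$.

The *gain* $G$ is the largest value of $\ln|b(T)/b(0)|$ over initial conditions. The map $b(0)\mapsto b(T)$ is real-linear with unit determinant, so $G\ge0$. We measure the separation of a mode from the target by

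$$
d=\max\Big\{|\epsilon-\epsilon_*|,\ \frac{W|E-E_*|}{\epsilon+\epsilon_*}\Big\},\qquad X=aS\sqrt{T/d}, \tag{11}
$$

and set

$$
\nu=\frac{W}{\kappa_0T},\qquad\rho=6aS_m\eta+2\nu,\qquad\mathcal E=2\rho T+2\eta . \tag{12}
$$

The central result is the following pair of bounds. *Every mode, on every branch and at every momentum, satisfies*

$$
a\bar ST-5dT-\mathcal E\ \le\ G\ \le\ a\bar ST+\mathcal E, \tag{13}
$$

*and, if $d>0$,*

$$
G\ \le\ 6X^2+9X+\mathcal E . \tag{14}
$$

The target has $d=0$ and receives the full resonant gain. A competitor of the same frequency has $d=W|S-S_*|/2$, and Eq. (14) limits its gain once the ramp is applied. The derivation has three steps and uses neither a rotating-wave nor an adiabatic approximation.

### A. Removing the fast terms

Equation (3) is equivalent to

$$
i\dot b=\omega b+f\bar b,\qquad\omega=\Omega+2\gamma\cos2\theta,\qquad f=2\gamma\cos2\theta+\frac{i\dot\Omega}{2\Omega}, \tag{15}
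$$

where a bar on a complex quantity denotes conjugation. For any $\zeta(t)$, the combination $c=b-\zeta\bar b$ obeys

$$
\dot c=-i(\omega+\zeta\bar f)c-R\bar b,\qquad R=\dot\zeta+i(2\omega\zeta+f+\bar f\zeta^2). \tag{16}
$$

Take $\zeta=-he^{2i\theta}$ with $h=\gamma/[2(\Omega+\Omega_*)]$. The counter-rotating term cancels, leaving $R=i\gamma e^{-2i\theta}+R_1$ with

$$
R_1=-\dot he^{2i\theta}+4i\gamma\zeta\cos2\theta-\frac{\dot\Omega}{2\Omega}+i\bar f\zeta^2 .
$$

The logarithmic time derivatives of $\Omega$, $\Omega_*$ and $\gamma$ are at most $\nu$ in modulus. Hence $h\le\eta/2\le1/8$, $|\dot h|\le\nu/4$, and $|f|\le2\gamma+\nu/2$. It follows that $|R_1|\le(17\gamma\eta+7\nu)/8$.

Using $\bar b=\bar c+\bar\zeta b$ and $|b|\le8|c|/7$ in Eq. (16), we obtain

$$
\big|\dot c+i\omega c+i\gamma e^{-2i\theta}\bar c\big|\le|\zeta f||c|+(\gamma h+|R_1|)|b|\le\Big(4\gamma\eta+\frac{17}{16}\nu\Big)|c| .
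$$

Now let $B=e^{i(\theta+\vartheta)}c$ with $\vartheta=(\gamma/\Omega_*)\sin2\theta$. Since $|\dot\vartheta-2\gamma\cos2\theta|\le\nu/2$ and $|e^{2i\vartheta}-1|\le2\eta$,

$$
\dot B=-iDB-i\gamma\bar B+\mathcal P,\qquad D=\Omega-\Omega_*,\qquad|\mathcal P|\le\rho|B| . \tag{17}
$$

This holds uniformly in $q$, including $q\to0$, and it covers all higher-order resonances. Because $(1-h)|b|\le|B|\le(1+h)|b|$, the gains of $b$ and $B$ differ by at most $2\eta$.

The detuning is controlled by a function affine in time,

$$
P(t)\equiv D\,(\Omega+\Omega_*)=\epsilon^2-\epsilon_*^2+2(E-E_*)w(t). \tag{18}
$$

Equations (11) and (18) give $|D|\le3d$. They also give

$$
\max_t|P|\ge\max\{|P(0)|,\,|P(T)-P(0)|/2\}=d\,(\epsilon+\epsilon_*).
$$

### B. Modes that follow the drive

Equation (17) implies $\frac{d}{dt}\ln|B|\le\gamma+\rho$, which proves the upper bound in Eq. (13).

For the lower bound, let $J=-\mathrm{Im}\,B^2\le|B|^2$ and $\rho'=\rho+3d$. Then

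$$
\dot J\ge2(\gamma-\rho')|B|^2 .
$$

Suppose that $\gamma\ge\rho'$ throughout. Starting from $B(0)=e^{-i\pi/4}$, where $J=|B|^2=1$, we find $\ln|B(T)|\ge\frac12\ln J(T)\ge(a\bar S-\rho')T$.

If instead $\gamma<\rho'$ at some time, then $a\bar S<\sqrt2\rho'$, and we simply use $G\ge0$. In both cases $G\ge(a\bar S-\sqrt2\rho')T-2\eta$, which proves Eq. (13).

### C. Modes that lose resonance

Write $B=B_1+iB_2$. Apart from $\mathcal P$, Eq. (17) reads $\dot B_1=(D-\gamma)B_2$ and $\dot B_2=-(D+\gamma)B_1$. For any real $s(t)$, the form $Q=e^sB_1^2+e^{-s}B_2^2$ therefore satisfies

$$
\frac{d}{dt}\ln\sqrt Q\le|D\sinh s-\gamma\cosh s|+\frac{|\dot s|}{2}+e^{|s|}\rho . \tag{19}
$$

A jump in $s$ changes $\ln\sqrt Q$ by at most half the size of the jump.

Let $\xi=D/\gamma$ and fix $\xi_0\ge2$. Choose $s=0$ where $|\xi|\le\xi_0$, and $\tanh s=1/\xi$ elsewhere. Then $|s|\le s_0\equiv\mathrm{artanh}(1/\xi_0)\le1.1/\xi_0$. We bound the three terms of Eq. (19) in turn.

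The first term vanishes where $|\xi|>\xi_0$ and is at most $aS$ elsewhere. The condition $|\xi|\le\xi_0$ implies $|P|\le P_0\equiv\sqrt2\,\xi_0aS(\epsilon+\epsilon_*)$. An affine function bounded by $P_0$ on a subinterval of length $t_0$ is bounded by $2P_0T/t_0$ on $[0,T]$. The time spent with $|\xi|\le\xi_0$ is thus at most $2P_0T/\max|P|\le2\sqrt2\,\xi_0aST/d$. The first term integrates to at most $2\sqrt2\,\xi_0X^2$.

For the second term, note that

$$
a\xi=\kappa+2w-\sqrt{(E_*/E)(\kappa+2w)(\kappa_*+2w)}
$$

is convex in $w$, because a geometric mean is concave. So $\xi(t)$ has at most two monotonic pieces. On each, the total variation of $s$, including jumps, is at most $4s_0$. The second term therefore contributes at most $4s_0$. Converting between $\sqrt Q$ and $|B|$ at the two end points adds at most $s_0$.

The third term contributes at most $\sqrt3\rho T$, since $e^{s_0}\le\sqrt3$. Altogether,

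$$
G\le2\sqrt2\,\xi_0X^2+\frac{5.5}{\xi_0}+\sqrt3\rho T+2\eta .
$$

Taking $\xi_0=2+1/X$ proves Eq. (14). The same derivation applies to a descending ramp and to any initial value of $\theta$.

## IV. Pattern selection

### A. Single-frequency driving

Let $\sigma\ge0$ denote the growth rate given by the Floquet exponent. For $W=0$ and $\epsilon_*=\omega_m$, divide Eqs. (13) and (14) by $T$ and let $T\to\infty$. Every mode has $\sigma\le aS+O(a^2)$, with equality on resonance, while a fixed detuning gives $\sigma=O(a^2)$.

As $a\to0$, the resonant mode with the largest $S=E/\omega_m$ wins. It lies on the lowest branch, since $\epsilon_1(q)<\omega_m$ implies that this branch reaches $\omega_m$ at a larger momentum. This is the selection rule of Ref. [9].

Section II A now gives the pattern at any orientation. A large stack of non-overlapping tubes forms stripes for $\phi<\phi_c(q\Delta)$ and a checkerboard for $\phi>\phi_c(q\Delta)$, where $q$ is the selected momentum. For $45^\circ<\phi<90^\circ$, raising $\omega_m$ raises $q$ and changes the checkerboard into stripes. This switch comes from a reordering of the branches. The two-tube switch of Ref. [8] comes instead from a branch-dependent driving strength.

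### B. Periodic driving of an arbitrary branch

Fix $W>0$ and let $w$ rise and fall between $0$ and $W$, each leg lasting $T$. Choose $T\ge\epsilon_*/(aS_m)^2$ such that $\theta(2T)-\theta(0)$ is a multiple of $\pi$. The drive is then periodic, and $\rho\le7a^2S_m^2/\epsilon_*$.

The argument of Sec. III B applies across any number of legs and gives

$$
|\sigma-a\bar S|\le5d+\frac{10\,a^2S_m^2}{\epsilon_*} . \tag{20}
$$

Gains of successive legs are subadditive. We apply Eq. (14) to each leg, with $\mathcal E/T\le14.5\,a^2S_m^2/\epsilon_*$ and $X/T\le a^2S_m^2/\sqrt{d\epsilon_*}$. This gives

$$
\sigma\le a^2S_m^2\Big(\frac{11}{d}+\frac{19}{\epsilon_*}\Big). \tag{21}
$$

Let the target be nondegenerate. Call the modes $(j_*,q)$ with $|q-q_*|<\delta q$ its *window*, for any fixed $\delta q>0$. On each branch, $d$ is continuous in $q$ and stays away from zero as $q\to0$ and $q\to\infty$. It vanishes only if $E=E_*$ and $\epsilon=\epsilon_*$, that is, only at the target. By compactness, $d\ge d_0>0$ outside the window, with $d_0$ independent of $a$.

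*The target therefore has $\sigma=a\bar S_*+O(a^2)$, while every mode outside its window has $\sigma\le\sigma'\equiv a^2S_m^2(11/d_0+19/\epsilon_*)$.*

The ratio of the two rates diverges as $a\to0$. The bounds do not involve the tube length. Since $\bar S_*\to S_*$ as $W\to0$, the target can grow almost as fast as under resonant single-frequency driving. By Sec. II B, this applies to every branch at every orientation, except at isolated momenta, where no drive of the scattering length can separate the degenerate branches.

Three examples show what becomes accessible.

- For a large stack of non-overlapping tubes at $\phi=0$, the highest branch concentrates at $k=\pi$, by the argument of Sec. II A. At $\phi=90^\circ$ it concentrates at $k=0$. Both patterns of Ref. [9] can thus be produced at either orientation, without rotating the dipoles.
- For $N=3$, the vector $(1,0,-1)/\sqrt2$ is the nondegenerate middle branch whenever $|F_2|<|F_1|$. Selecting it modulates the outer tubes in antiphase and leaves the central tube uniform at linear order.
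- On a branch with a roton, the drive selects phonon and maxon momenta as well. Single-frequency driving of the scattering length favors the largest resonant momentum.

### C. Prescribed gains for several modes

*Given finitely many nondegenerate modes, a positive gain for each, a window around each, and a tolerance, an arbitrarily weak drive produces those gains within the tolerance. Every mode outside the windows has gain below the tolerance.*

To see this, apply one pulse (8) for each target, with $T=G_*/(a\bar S_*)$, where $G_*$ is the desired gain. Reset $w$ to zero after each pulse. A reset has gain $\frac14\ln(1+2W/\kappa)\le W/2\kappa_0$.

Fix $W$ small and let $a\to0$. Then $\mathcal E=4W/\kappa_0+O(a)$. Also $X^2=O(a)$, uniformly outside the window of the current target and at all the other targets. A $2\times2$ matrix of unit determinant has the same norm as its inverse. The total gain of a target therefore differs from that of its own pulse by at most the sum of its gains in the remaining steps. Equations (13) and (14) give the claim, and $|u|\le W+2a$ throughout.

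### D. Nonlinear evolution

The selection persists in Eq. (1) up to a pattern amplitude that does not depend on the size of the seed. We use the standard bootstrap for nonlinear instability [19].

Take periodic boundary conditions along $z$, with any length for which $q_*$ is allowed. Use the drive of Sec. IV B, with $a$ so small that the target's growth rate exceeds $\sigma'$. The largest rate $\sigma_{\max}$ is then attained among the finitely many modes in the window.

Norms below are in the Sobolev space $H^1$. The constants $C$ depend on the system, the drive and the shape of the seed, but not on its size.

The linear propagator is bounded by $Ce^{\sigma_{\max}(t-t')}$, and by $Ce^{\sigma'(t-t')}$ outside the window. Here we use that $S$ is bounded away from zero for the allowed $q\ne0$, so that $b$ defines an equivalent norm, and that the $q=0$ components grow at most linearly. Since $H^1$ is an algebra and the $F_m$ are bounded, the nonlinear terms are at most $C\|v\|^2$ for $\|v\|\le1$.

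Let $v(0)=\delta\,v_0$, where $v_0$ has a nonzero component along a fastest-growing Floquet solution, and put $A(t)=\delta e^{\sigma_{\max}t}$. The window part $v_{\rm win}$ of the linear solution has norm comparable to $A$. As long as $\|v\|$ stays below twice the bound for the linear solution, Duhamel's formula bounds the nonlinear correction by

$$
C\int_0^te^{\sigma_{\max}(t-t')}A(t')^2\,dt'\le\frac{CA(t)^2}{\sigma_{\max}} .
$$

By continuity, this assumption persists while $A\le A_0$, for some $A_0>0$ independent of $\delta$. Adding the linear part outside the window gives

$$
\frac{\|v-v_{\rm win}\|}{\|v_{\rm win}\|}\le C\Big[A+(\delta/A)^{1-\sigma'/\sigma_{\max}}\Big],\qquad A\le A_0 . \tag{22}
$$

For a small fixed amplitude $A$ and a sufficiently weak seed, the nonlinear pattern is therefore the chosen branch with wavenumber near $q_*$, up to a relative error $O(A)$.

## V. Summary and outlook

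A ramp of the scattering length and a modulation locked to it select any nondegenerate Bogoliubov mode of a dipolar stack. The selected mode grows at first order in the modulation amplitude, and all modes outside its window grow at most at second order. This extends the lowest-branch selection of Ref. [9] to all $N$ branches and all orientations, and the nondegeneracy condition cannot be removed. For single-frequency driving of a large stack, Eq. (6) gives the boundary between stripes and checkerboard.

The price of selectivity is time. Equation (21) suppresses a competitor of equal frequency when $aS_m^2\ll W|S-S_*|\bar S_*$, so closely spaced branches require a weak and long drive. The numerical constants in the bounds are not optimized. The analysis is restricted to homogeneous mean-field condensates and does not describe axial traps, atom loss, or saturation at large contrast.

The gain bounds use only Eqs. (3) and (4), so they also hold for stacks of quasi-two-dimensional layers. There the drive fixes the branch and $|\mathbf q|$ for dipoles normal to the layers, and the nonlinear competition between directions remains to be studied.
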